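\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EM}{\mathcal{EM}}
\newcommand{\steen}{\mathcal{A}}
\newcommand{\del}{\partial}
\newcommand{\phy}{\varphi}
\newcommand{\x}{\times}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
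\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cont}{\mathbin{\lrcorner}}
\newcommand{\Def}{\textbf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Good}{Good}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Barr}{Bar}

\title[A criterion for higher distributivity]{A criterion for higher distributivity and the higher Kristensen operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher distributivity, mapping theory, homotopy biproduct, $A_\infty$ map, Steenrod algebra, Kristensen derivation}
\subjclass[2020]{Primary: 55S20; Secondary: 55P20, 55P48, 55S10}

\begin{document}

\begin{abstract}
Baues and Frankland showed that a weakly bilinear mapping theory with cofibrant mapping spaces, such as the topological Steenrod algebra, satisfies an infinite hierarchy of distributivity laws. We replace their hypotheses by a necessary and sufficient condition. If the homotopy category has products, then the first law implies all the others, and it holds exactly when those products are homotopy biproducts. In a mapping theory, the universal $\infty$-distributors then form a contractible space. Weak bilinearity alone does not suffice, and without products no law follows from the earlier ones. For the topological Steenrod algebra, we compute the operations defined by the distributor in every dimension and at every prime. In particular, the derivation of degree $-2$ constructed by Baues and Frankland is zero, which answers their question.
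\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable mod $p$ cohomology operations of all orders are encoded by the topological category $\EM$ of finite products of Eilenberg--MacLane spectra. Its composition is left linear, while $a(x+y)$ and $ax+ay$ are only connected by a path. Baues and Frankland \cite{BF17} organized the coherence of these paths into a hierarchy. In an $n$-distributive category, the ways of expanding $a(x_0+\dots+x_n)$ span an $n$-cube.

Their main theorem \cite[Theorem~5.10]{BF17} produces a good $\infty$-distributor for a small left linear category $\T$ under three assumptions: $\T$ has strict finite products, the restriction maps
\begin{equation}\label{eq:r}
r\colon \T(A_0\x A_1,B)\to \T(A_0,B)\x\T(A_1,B)
\end{equation}
are trivial Serre fibrations, and the mapping spaces are Serre cofibrant. If goodness is not required, mapping spaces of CW homotopy type suffice \cite[Proposition~7.15]{BF17}.

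Our main result is an exact criterion. It requires neither strict products, nor fibrations, nor any condition on the mapping spaces. The terminology is explained in Section~\ref{sec:Conventions} and Definition~\ref{def:Sym}.

\begin{thm}\label{thm:Criterion}
Let $\T$ be a left linear category such that $\pi_0\T$ has binary products. The following are equivalent.
\begin{enumerate}
\item $\T$ is $1$-distributive.
\item $\T$ is $\infty$-distributive.
\item Any two objects of $\T$ have a homotopy biproduct.
\end{enumerate}
If addition is commutative, these conditions are also equivalent to $E_\infty$-distributivity. If $\T$ is a mapping theory, they hold if and only if the maps \eqref{eq:r} are homotopy equivalences.
\end{thm}

For mapping theories, we also determine the space of all choices.

\begin{thm}\label{thm:Unique}
Let $\T$ be a $1$-distributive left linear mapping theory.
\begin{enumerate}
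\item The space of universal $\infty$-distributors for $\T$ is contractible.
\item A good $\infty$-distributor exists if and only if a good $1$-distributor exists, if and only if the maps \eqref{eq:r} are shrinkable. In that case, every good $n$-distributor extends to a good $\infty$-distributor, and the space of good $n$-distributors is contractible for each $n\leq\infty$.
\item The conditions in \textup{(2)} hold if the mapping spaces are topological groups.
\end{enumerate}
\end{thm}

These statements are sharp in the following sense.

\begin{thm}\label{thm:Sharp}
\leavevmode
\begin{enumerate}
\item There is a weakly bilinear mapping theory, with metrizable abelian groups as mapping spaces, that is not $1$-distributive.
\item There is an $\infty$-distributive mapping theory, with polyhedra as mapping spaces, that is not weakly bilinear and has no good $1$-distributor.
\item For every $n\geq1$ there is a left linear category, with three objects and compact polyhedra as mapping spaces, that is $n$-distributive but not $(n+1)$-distributive.
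\end{enumerate}
\end{thm}

Although the higher laws follow from the first, their cubes carry information. At the prime $2$, the $1$-distributor of $\EM$ yields the Kristensen derivation $\kappa$ of the Steenrod algebra $\steen$. The $2$-distributor yields a derivation $\lambda$ of degree $-2$, and \cite[Question~6.16]{BF17} asks whether $\lambda=\kappa^2$. We extend these two constructions to operations $\lambda_n\colon\steen^m\to\steen^{m-n}$ for all $n$ and $p$. Write $\tau_k$ for Milnor's generator of degree $2p^k-1$ in the dual Steenrod algebra; for $p=2$ this means $\xi_{k+1}$.

\begin{thm}\label{thm:Kristensen}
Let $p$ be a prime and $n\geq1$. If $n=2p^k-1$ for some $k\geq 0$, then $\lambda_n$ is contraction with $\tau_k$, up to a sign depending only on degrees. Otherwise $\lambda_n=0$. For $p=2$ we have $\lambda_1=\kappa$ and $\lambda_2=\lambda$. In particular, $\lambda=0\neq\kappa^2$.
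\end{thm}

At the prime $2$, it follows that the $\infty$-distributor determines the Milnor basis and the coproduct of $\steen$ (Corollary~\ref{cor:Milnor}).

\subsection*{Organization}

Section~\ref{sec:Systems} studies the equations of a distributor in a homotopy invariant setting; the key statement is Proposition~\ref{pr:Key}. Section~\ref{sec:Criterion} proves Theorem~\ref{thm:Criterion}. Section~\ref{sec:Good} proves Theorem~\ref{thm:Unique} and shows that distributors are coherently compatible with composition. Sections~\ref{sec:Kristensen} and~\ref{sec:Sharp} prove Theorems~\ref{thm:Kristensen} and~\ref{thm:Sharp}. Appendix~\ref{sec:Ends} contains what we need about homotopy ends.

\subsection*{Related work}

For track categories, canonical linearity tracks are constructed from strict products that are weak coproducts in \cite[\S4.2]{Baues} and \cite[\S3]{BF18}. Gaudens \cite{Gaudens} proves a related existence and uniqueness theorem for additive track categories.

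Gepner, Groth and Nikolaus \cite[\S2]{GGN} show that an $\infty$-category with finite biproducts is equivalent to its category of $E_\infty$-monoids. Thus the principle that biproducts force unique coherent additivity is known, and Propositions~\ref{pr:Key} and~\ref{pr:Sym} are point-set forms of it. The criterion above cannot be read off from the underlying $\infty$-category. For the theory in Theorem~\ref{thm:Sharp}(1), that $\infty$-category is the additive category of finitely generated free abelian groups.

The cubes are those of the theory of $A_\infty$ maps \cite{Sugawara}, \cite[\S8]{Stasheff}. The derivation $\kappa$ is due to Kristensen \cite{Kristensen}, and its description by linearity tracks to Baues \cite[\S4.5]{Baues}. Contractions with the $\xi_k$, including $\kappa$ for $k=1$, also occur in Nassau's model of the secondary Steenrod algebra \cite{Nassau}.

\section{Notations and conventions}\label{sec:Conventions}

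Spaces are compactly generated and weakly Hausdorff. Unless qualified, \Def{equivalence} means unbased homotopy equivalence, \Def{fibration} means Hurewicz fibration, and a \Def{trivial fibration} is both. These classes belong to a cartesian model structure in which all objects are fibrant and cofibrant \cite[Theorem~17.1.1]{MP}. We use two standard consequences; see \cite[\S15.10]{Hirschhorn}.
\begin{enumerate}[(T1)]
\item An objectwise equivalence between diagrams $X\to Z\leftarrow Y$, in both of which $Y\to Z$ is a fibration, induces an equivalence of pullbacks.
\item A levelwise equivalence of towers of fibrations induces an equivalence of limits.
\end{enumerate}
Following Dold \cite{Dold}, a map $r$ is \Def{shrinkable} if it has a section $s$ and there is a homotopy $H_t\colon \id\simeq sr$ with $rH_t=r$. Trivial fibrations are shrinkable. Shrinkable maps are closed under composition, products and pullback, and they have contractible spaces of sections.

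The next two definitions are from \cite{BF17}.

\begin{defn}
A \Def{left linear category} is a topologically enriched category $\T$ whose mapping spaces are topological monoids, such that
\[
(a+a')x=ax+a'x,\qquad 0x=0,\qquad a0=0.
\]
Addition need not be commutative. We call $\T$ a \Def{mapping theory} if it is small and has finite products in the strict enriched sense. In that case \eqref{eq:r} denotes restriction along $i_0=(1,0)$ and $i_1=(0,1)$, and $\T$ is \Def{weakly bilinear} if these maps are Serre fibrations and weak homotopy equivalences.
\end{defn}

An \Def{$A_\infty$ map} $M\to N$ of topological semigroups is a sequence of maps $f_n\colon I^n\x M^{n+1}\to N$, $n\geq0$, such that $f_n(t_1,\dots,t_n;x_0,\dots,x_n)$ equals
\begin{equation}\label{eq:Ainf}
\begin{cases}
f_{n-1}(t_1,\dots,\widehat{t_j},\dots,t_n;x_0,\dots,x_{j-1}+x_j,\dots,x_n)&\text{if }t_j=0,\\
f_{j-1}(t_1,\dots,t_{j-1};x_0,\dots,x_{j-1})+f_{n-j}(t_{j+1},\dots,t_n;x_j,\dots,x_n)&\text{if }t_j=1.
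\end{cases}
\end{equation}

\begin{defn}
An \Def{$\infty$-distributor} $\phy$ for $\T$ assigns to each object $X$ and each $a\in\T(A,B)$, continuously in $a$, an $A_\infty$ map $\T(X,A)\to\T(X,B)$ with $f_0(x)=ax$. Its cubes are written $\phy_a^{x_0,\dots,x_n}$. An \Def{$n$-distributor} consists of such cubes in dimensions $\leq n$, and $\T$ is \Def{$n$-distributive} if it has one.

A distributor for a mapping theory is \Def{universal} if
\[
\phy_a^{x_0,\dots,x_n}(t)=\phy_a^{p_0,\dots,p_n}(t)\circ(x_0,\dots,x_n),
\]
where $p_k\colon A^{n+1}\to A$ are the projections. It is \Def{good} if moreover each cube $\phy_a^{0,\dots,x,\dots,0}$ is constant at $ax$.
\end{defn}

Between morphisms of $\T$, the symbol $\simeq$ means ``connected by a path''.

\begin{defn}
A \Def{homotopy biproduct} of objects $A_0,\dots,A_n$ is an object $C$ with maps $i_k\colon A_k\to C$ and $p_k\colon C\to A_k$, such that $p_ki_k\simeq1$, $p_ki_l\simeq0$ for $k\neq l$, and
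\[
(p_{k*})\colon\T(X,C)\to\prod_k\T(X,A_k),\qquad (i_k^*)\colon\T(C,X)\to\prod_k\T(A_k,X)
\]
are equivalences for all $X$.
\end{defn}

If binary homotopy biproducts exist, iterating them gives homotopy biproducts of all nonempty finite families.

\section{Systems of cubes}\label{sec:Systems}

\subsection{The space of solutions}

Let $\cat F$ be the category of the sets $[n]=\{0,\dots,n\}$, $n\geq-1$, and partially defined maps. Here $[-1]=\varnothing$. Let $\cat L\subset\cat F$ consist of the partial maps that are order-preserving. A monoid $M$ defines a functor $S\mapsto M^S$ on $\cat L$, where $\theta_*$ takes the ordered sum over each fiber of $\theta$. If $M$ is commutative, this functor extends to $\cat F$.

\begin{defn}
A \Def{system} is a contravariant functor $E$ from $\cat L$ to topological semigroups. We write $E_n=E([n])$. A system is \Def{unital} if it is a functor to topological monoids. A \Def{symmetric system} is a contravariant functor from $\cat F$ to commutative topological monoids.
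\end{defn}

For $1\leq j\leq n$, consider the following morphisms of $\cat L$. The map $\mu_j\colon[n]\to[n-1]$ is the surjection identifying $j-1$ and $j$. The map $\alpha_j\colon[n]\to[j-1]$ is $k\mapsto k$, defined for $k<j$. The map $\beta_j\colon[n]\to[n-j]$ is $k\mapsto k-j$, defined for $k\geq j$.

\begin{defn}
For a system $E$, let $\Dist(E)$ be the space of sequences of maps $f_n\colon I^n\to E_n$, $n\geq0$, satisfying
\begin{equation}\label{eq:Dist}
f_n(t)=\begin{cases}
\mu_j^*f_{n-1}(t_1,\dots,\widehat{t_j},\dots,t_n)&\text{if }t_j=0,\\
\alpha_j^*f_{j-1}(t_1,\dots,t_{j-1})+\beta_j^*f_{n-j}(t_{j+1},\dots,t_n)&\text{if }t_j=1.
\end{cases}
\end{equation}
It maps to $E_0$ by $f\mapsto f_0$.
\end{defn}

\begin{ex}
For topological monoids $M$ and $N$, the spaces $\Map(M^S,N)$ form a unital system $\Map(M^\bullet,N)$ under pointwise addition. For this system, \eqref{eq:Dist} is \eqref{eq:Ainf}, so $\Dist$ is the space of $A_\infty$ maps $M\to N$.
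\end{ex}

\begin{lem}\label{lem:Invariance}
The map $\Dist(E)\to E_0$ is a fibration. A map of systems $E\to E'$ which is a levelwise equivalence induces an equivalence $\Dist(E)\to\Dist(E')$.
\end{lem}

\begin{proof}
Let $\Dist_n(E)$ be the space of solutions $(f_0,\dots,f_n)$. Given a point of $\Dist_{n-1}(E)$, the prescriptions \eqref{eq:Dist} for $f_n$ agree on the intersection of any two faces. For the faces $t_i=1$ and $t_j=1$, both give the same sum of three terms. In the other cases, both give the result of performing the two identifications, or the identification and the cut, on $[n]$. This uses only associativity and the fact that $E$ is a functor to semigroups.

Hence there is a natural pullback description
\begin{equation}\label{eq:Pullback}
\Dist_n(E)=\Dist_{n-1}(E)\x_{\Map(\del I^n,E_n)}\Map(I^n,E_n).
\end{equation}
Restriction to $\del I^n$ is a fibration. Thus $\Dist(E)$ is the limit of a tower of fibrations starting at $\Dist_0(E)=E_0$. Now apply (T1) and (T2).
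\end{proof}

\subsection{Additive systems}

Let $\iota_k\colon[0]\to[n]$ be the map with value $k$.

\begin{defn}
A unital or symmetric system $E$ is \Def{additive} if $E_{-1}$ is contractible and $\rho=(\iota_0^*,\dots,\iota_n^*)\colon E_n\to E_0^{n+1}$ is an equivalence for all $n\geq0$.

The \Def{linear system} $L^P$ of a topological monoid $P$ is given by $L^P(S)=P^S$. Here $(\theta^*w)_k=w_{\theta(k)}$ if $\theta(k)$ is defined, and $(\theta^*w)_k=0$ otherwise.
\end{defn}

\begin{lem}\label{lem:Zigzag}
For an additive system $E$, there are levelwise equivalences of systems $E\to E'\leftarrow L^{E_0}$. If $E$ is symmetric, these are maps of symmetric systems.
\end{lem}

\begin{proof}
Let $o\colon\varnothing\to S$ and $\pi\colon[0]\to\varnothing$ be the unique morphisms. Put $E'(S)=E_{-1}\x E_0^S$ and $\theta^*(e,w)=(e,w')$, where $w'_k=w_{\theta(k)}$ if $\theta(k)$ is defined, and $w'_k=\pi^*e$ otherwise. In these two cases $\theta\iota_k$ equals $\iota_{\theta(k)}$ and $o\pi$, respectively. Therefore $(o^*,\rho)\colon E\to E'$ is a map of systems. The subsystem of $E'$ defined by $e=0$ is $L^{E_0}$. Both maps are levelwise equivalences by additivity.
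\end{proof}

\begin{prop}\label{pr:Key}
For an additive system $E$, the map $\Dist(E)\to E_0$ is a trivial fibration.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:Invariance} and~\ref{lem:Zigzag}, it suffices to show that $\Dist(L^P)\to P$ is an equivalence. A point of $\Dist(L^P)$ has components $f_{n,k}\colon I^n\to P$ for $0\leq k\leq n$. In each component of the second line of \eqref{eq:Dist}, one summand vanishes. What remains on the face $t_j=1$ is $f_{j-1,k}(t_1,\dots,t_{j-1})$ if $j>k$, and $f_{n-j,k-j}(t_{j+1},\dots,t_n)$ if $j\leq k$.

Put
\[
g(u_1,\dots,u_k;v_1,\dots,v_l)=f_{k+l,k}(u_k,\dots,u_1,v_1,\dots,v_l).
\]
The equations say exactly that $g$ is unchanged by two operations, applied to either of the strings $u$ and $v$:
\begin{itemize}
\item deleting an entry equal to $0$;
\item deleting an entry equal to $1$ together with all later entries.
\end{itemize}
Let $Z$ be the quotient of $\coprod_{m\geq0}I^m$ by these operations; it is a CW complex with one cell in each dimension. Then $\Dist(L^P)=\Map(Z\x Z,P)$, and the map to $P$ is evaluation at the pair of empty strings. Finally,
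\[
I\x Z\to Z,\qquad (s,(v_1,\dots,v_m))\mapsto(s,v_1,\dots,v_m)
\]
is a well-defined homotopy from the identity to the constant map at the empty string. So $Z$ is contractible, and evaluation is an equivalence.
\end{proof}

\subsection{Symmetric systems}

The cubes above keep the summands in order. Permutations are included by using $\cat F$, whose diagrams are Segal's $\Gamma$-spaces \cite{Segal}. We write $\oint$ for the homotopy end and $\Coh$ for the space of coherent transformations; see Appendix~\ref{sec:Ends}.

\begin{defn}\label{def:Sym}
For a symmetric system $E$, let $\Sym(E)$ be the homotopy end of the functor $(S,S')\mapsto E(S)^{S'}$ on $\cat F^{\mathrm{op}}\x\cat F$. It maps to $E_0$ by taking the component at $[0]$. Thus $\Sym(\Map(M^\bullet,N))$ is the space of coherent maps of $\Gamma$-spaces $M^\bullet\to N^\bullet$.

A left linear category with commutative addition is \Def{$E_\infty$-distributive} if each $a_*\colon\T(X,A)\to\T(X,B)$ extends to such a coherent map, continuously in $a$.
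\end{defn}

\begin{prop}\label{pr:Sym}
For an additive symmetric system $E$, the map $\Sym(E)\to E_0$ is a trivial fibration.
\end{prop}

\begin{proof}
It is a fibration by Lemma~\ref{lem:Ends}. By that lemma and Lemma~\ref{lem:Zigzag}, we may assume $E=L^P$. The set $\cat F([0],S)$ consists of $S$ and the nowhere defined map. So $L^P(S)^{S'}$ is naturally the fiber over $0$ of the projection
\[
\Map(\cat F([0],S),P^{S'})\to\Map(\cat F(\varnothing,S),P^{S'}).
\]
By Lemma~\ref{lem:Ends}, $\Sym(L^P)$ is then a fiber of the fibration
\[
\Coh(\cat F([0],-),P^\bullet)\to\Coh(\cat F(\varnothing,-),P^\bullet).
\]
By Lemma~\ref{lem:Yoneda}, the base is equivalent to the point $P^\varnothing$, and evaluation at the identity of $[0]$ is an equivalence from the total space to $P$. Its restriction to the fiber is the map in question.
\end{proof}

\section{The criterion for higher distributivity}\label{sec:Criterion}

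\begin{lem}\label{lem:Necessary}
Let $\T$ be $1$-distributive. Suppose that $p_k\colon C\to A_k$, $k=0,1$, exhibit $C$ as a product in $\pi_0\T$, and let $i_0$ and $i_1$ represent $(1,0)$ and $(0,1)$. These maps form a homotopy biproduct.
\end{lem}

\begin{proof}
The $1$-distributor and the paths $p_ki_k\simeq1$, $p_ki_l\simeq0$ give paths
\begin{equation}\label{eq:Proj}
p_k(i_0x_0+i_1x_1)\simeq p_ki_0x_0+p_ki_1x_1\simeq x_k
\end{equation}
that depend continuously on $x_0$ and $x_1$. Put $e=i_0p_0+i_1p_1$. Taking $x_l=p_l$ shows $p_ke\simeq p_k$, and hence $e\simeq1_C$.

The map $(x_0,x_1)\mapsto i_0x_0+i_1x_1$ is a homotopy inverse of $(p_{0*},p_{1*})$. Indeed, one composite is treated by \eqref{eq:Proj}, and the other is $f\mapsto ef$ by left linearity.

Likewise, $s(y_0,y_1)=y_0p_0+y_1p_1$ is a homotopy inverse of $(i_0^*,i_1^*)$. We have
\[
s(y_0,y_1)i_l=y_0p_0i_l+y_1p_1i_l\simeq y_l,\qquad g\simeq ge\simeq gi_0p_0+gi_1p_1,
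\]
where the last path is $\phy_g^{i_0p_0,i_1p_1}$. These paths are continuous in $y_0$, $y_1$ and $g$.
\end{proof}

For the converse, the missing strict powers of $A$ are replaced by the powers of the functor it represents.

\begin{prop}\label{pr:Sufficient}
A left linear category $\T$ with binary homotopy biproducts is $\infty$-distributive. If addition is commutative, it is $E_\infty$-distributive.
\end{prop}

\begin{proof}
The definitions impose no relation between different triples $(X,A,B)$, so we fix one. Adjoin to $\T$ an object $O$ such that all mapping spaces into or out of $O$ are points, with composites through $O$ equal to zero. For each $n\geq0$, choose a homotopy biproduct $C_n$ of $n+1$ copies of $A$. Let $\cat C$ be the opposite of the full subcategory on $X,A,B,O$ and the $C_n$. Write $h_Y=\T(-,Y)$, a functor from $\cat C$ to topological monoids by left linearity.

The maps $\theta_*\colon h_A^S\to h_A^{S'}$ are natural transformations. Therefore
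\[
E(S)=\Coh(h_A^S,h_B),
\]
with pointwise addition in $h_B$, is a unital system. It is symmetric if addition is commutative. We claim that it is additive.

Since $h_A^\varnothing=h_O$, Lemma~\ref{lem:Yoneda} gives $E_{-1}\simeq\T(O,B)=*$. For $n\geq0$, the projections of $C_n$ define an objectwise equivalence $P\colon h_{C_n}\to h_A^{n+1}$. Consider
\[
E_n\xrightarrow{\ P^*\ }\Coh(h_{C_n},h_B)\xrightarrow{\ (i_k^*)\ }\Coh(h_A,h_B)^{n+1}=E_0^{n+1}.
\]
The first map is an equivalence by Lemma~\ref{lem:Ends}. By Lemma~\ref{lem:Yoneda}, the second corresponds to $\T(C_n,B)\to\T(A,B)^{n+1}$, so it is an equivalence too. The paths from $p_li_k$ to $1$ or $0$ give a homotopy, through natural transformations, from $P\circ i_{k*}$ to the $k$th inclusion $h_A\to h_A^{n+1}$. Hence the displayed composite is homotopic to $\rho$, which proves the claim.

By Proposition~\ref{pr:Key}, $\Dist(E)\to E_0$ has a section. Taking the component at $X$ is a map of systems $E\to\Map(\T(X,A)^\bullet,\T(X,B))$. The composite
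\[
\T(A,B)\to E_0\to\Dist(E)\to\Dist\bigl(\Map(\T(X,A)^\bullet,\T(X,B))\bigr),
\]
whose first map sends $a$ to the strict transformation $a_*$, is the required family of $A_\infty$ maps. In the commutative case, use $\Sym$ and Proposition~\ref{pr:Sym} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
The implication (2)$\Rightarrow$(1) is immediate, (1)$\Rightarrow$(3) is Lemma~\ref{lem:Necessary}, and (3)$\Rightarrow$(2) is Proposition~\ref{pr:Sufficient}.

That proposition also gives $E_\infty$-distributivity in the commutative case. Conversely, a coherent map of $\Gamma$-spaces extending $a_*\colon M\to N$ has a component $(g_0,g_1)\colon M^2\to N^2$. The homotopies attached to $\mu_1$, $\alpha_1$ and $\beta_1$ give $a(x+y)\simeq g_0(x,y)+g_1(x,y)\simeq ax+ay$, which is a $1$-distributor.

Finally, let $\T$ be a mapping theory. If it is $1$-distributive, Lemma~\ref{lem:Necessary} applied to the strict product shows that \eqref{eq:r} is an equivalence. Conversely, if the maps \eqref{eq:r} are equivalences, then the strict products are homotopy biproducts.
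\end{proof}

\section{Universal and good distributors}\label{sec:Good}

In this section, $\T$ is a $1$-distributive left linear mapping theory.

\subsection{Uniqueness}

By left linearity, the maps $\theta_*\colon\T(X,A)^S\to\T(X,A)^{S'}$ are represented by morphisms $A^S\to A^{S'}$. We obtain unital systems
\[
E^{A,B}(S)=\T(A^S,B).
\]
They are additive. Indeed, the identity of the terminal object is zero, so $E^{A,B}_{-1}$ is a point, and $\rho$ is an equivalence by iterating \eqref{eq:r}.

A universal $\infty$-distributor is determined by the cubes $f_n=\phy_a^{p_0,\dots,p_n}$, and its boundary conditions are precisely \eqref{eq:Dist}. It is therefore the same as a section of
\begin{equation}\label{eq:Universal}
\Dist(E^{A,B})\to\T(A,B)
\end{equation}
for each pair $(A,B)$. We topologize the universal distributors as the product of these spaces of sections, and similarly for finite $n$.

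\begin{proof}[Proof of Theorem~\ref{thm:Unique}]
(1) The maps \eqref{eq:Universal} are trivial fibrations by Proposition~\ref{pr:Key}, so their spaces of sections are contractible.

(2) The map $s(y_0,y_1)=y_0p_0+y_1p_1$ is a strict section of \eqref{eq:r}. Suppose that $\phy$ is a good $1$-distributor. For any $g$ with source $A_0\x A_1$, the path $\phy_g^{i_0p_0,i_1p_1}$ runs from $ge$ to $sr(g)$, where $e=i_0p_0+i_1p_1$. By goodness, it becomes constant upon precomposition with $i_0$ or $i_1$. The two paths for $g=p_0$ and $g=p_1$ are the components of a path $\gamma$ from $e$ to the identity with $\gamma(t)i_l=i_l$. The reverse of $g\gamma$, followed by $\phy_g^{i_0p_0,i_1p_1}$, is thus a homotopy $\id\simeq sr$ over $r$. So $r$ is shrinkable.

Now suppose that all maps \eqref{eq:r} are shrinkable. Fix $A$ and $B$, and put $E=E^{A,B}$ and $P=\T(A,B)$. Each $\rho\colon E_n\to P^{n+1}$ is shrinkable, hence so is its pullback along the diagonal of $P$. The space of sections of this pullback,
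\[
\Gamma_n=\{\,g\colon P\to E_n\mid \rho g(a)=(a,\dots,a)\,\},
\]
is therefore contractible. A universal distributor is good exactly when its cubes, viewed as functions of $a$, are maps $I^n\to\Gamma_n$. Let $\Good_n$ be the space of good $n$-distributors for the pair $(A,B)$.

Since $E_{-1}$ is a point, $\rho\colon E\to L^P$ is a map of systems. The constant cubes at $(a,\dots,a)$ solve \eqref{eq:Dist} in $L^P$. Hence the boundary values prescribed by a good $(n-1)$-distributor lie in $\Gamma_n$, and \eqref{eq:Pullback} gives
\[
\Good_n=\Good_{n-1}\x_{\Map(\del I^n,\Gamma_n)}\Map(I^n,\Gamma_n).
\]
So each $\Good_n\to\Good_{n-1}$ is a trivial fibration, and $\Good_0$ is a point. Passing to the limit and to the product over $(A,B)$ proves the remaining assertions of (2).

(3) As $r$ is an equivalence with section $s$, there is a homotopy $H_t\colon\id\simeq sr$. Then
\[
H'_t(g)=H_t(g)-srH_t(g)+sr(g)
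\]
is also a homotopy $\id\simeq sr$. It satisfies $rH'_t=r$ because $r$ is a homomorphism.
\end{proof}

\begin{rem}
A trivial Serre fibration between Serre cofibrant spaces is shrinkable, by the lifting property. So Theorems~\ref{thm:Criterion} and~\ref{thm:Unique} contain \cite[Theorem~5.10]{BF17}. The induction in part (2) refines the one used there. Part (1) has no analogue for $1$-distributors: adding a fixed essential loop in $\EM(A^2,B)$ to all the paths $\phy_a^{p_0,p_1}$ gives a universal $1$-distributor in another path component.
\end{rem}

\subsection{The product rule in all dimensions}

In dimensions one and two, \cite[\S6]{BF17} compares the distributor of $ba$ with those of $b$ and $a$. All such comparisons can be collected in one statement, using the resolution of Boardman and Vogt \cite{BV}.

For a topological semigroup $M$, let $WM$ be the space of strings $(x_0,t_1,x_1,\dots,t_n,x_n)$ with $x_k\in M$ and $t_j\in I$, where $x_{j-1},t_j,x_j$ is identified with $x_{j-1}+x_j$ if $t_j=0$. Two strings are added by concatenating them with the parameter $1$ in between. Semigroup homomorphisms $WM\to N$ are exactly $A_\infty$ maps $M\to N$. The strings with $n=0$ form a subspace $M\subset WM$. Summing the $x_k$ is a homomorphism $WM\to M$, and scaling the $t_j$ shows that it is an equivalence.

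\begin{prop}\label{pr:Product}
Let $\widetilde\T(A,B)$ be the space of natural homomorphisms $W\T(-,A)\to W\T(-,B)$ that carry $\T(-,A)$ into $\T(-,B)$. These spaces form a topological category, and restriction defines a functor $\widetilde\T\to\T$ which is a trivial fibration on every mapping space.
\end{prop}

\begin{proof}
Such homomorphisms are closed under composition, and the Yoneda lemma provides the functor. Put $E=E^{A,B}$. By the Yoneda lemma again, the space of all natural homomorphisms $W\T(-,A)\to W\T(-,B)$ is $\Dist(WE)$. Since $WE\to E$ is a levelwise equivalence of systems, Lemma~\ref{lem:Invariance} and Proposition~\ref{pr:Key} show that $\Dist(WE)\to WE_0$ is a trivial fibration. Its pullback to $E_0\subset WE_0$ is $\widetilde\T(A,B)\to\T(A,B)$.
\end{proof}

Sections $a\mapsto\tilde a$ of these fibrations give a universal $\infty$-distributor. For a composite $a_1\cdots a_k$, all ways of multiplying some adjacent factors, lifting, and then composing land in the same contractible fiber.

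\section{The higher Kristensen operations}\label{sec:Kristensen}

Fix a prime $p$. We use the model of $\EM$ from \cite[\S3 and Appendix~A]{BF17}. Its objects are the finite products of fibrant and cofibrant Bousfield--Friedlander spectra $K_m\simeq\Sigma^mH\F_p$, each an $\F_p$-vector space object. The mapping spaces are the realizations of the simplicial ones. This is a weakly bilinear mapping theory with CW mapping spaces, so Section~\ref{sec:Good} applies. Taking $q$th spaces gives a product-preserving continuous functor $A\mapsto|A_q|$, and the evaluation
\[
\ev\colon\EM(A,B)\x|A_q|\to|B_q|
\]
is linear in the first variable.

In this section, chains and cohomology have coefficients in $\F_p$, and $\pm$ stands for a sign depending only on the degrees involved.

\subsection{From cubes to chains}

Write $C_*$ for normalized singular chains, with the shuffle cross product, and $[I^n]=[I]\x\dots\x[I]$. For a topological $\F_p$-vector space $G$, let $N_*(G)$ be the normalized chain complex of the simplicial vector space of singular simplices of $G$. Thus $H_nN_*(G)=\pi_nG$. Replacing formal sums by pointwise sums defines a chain map $\epsilon\colon C_*(G)\to N_*(G)$, which on homology is left inverse to the Hurewicz map.

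For $f\colon Y\to G$, put $f_\sharp=\epsilon f_*$. Then $(f+g)_\sharp=f_\sharp+g_\sharp$. If $f\colon I^n\x Y\to G$ is independent of one of the coordinates of $I^n$, then $f_\sharp([I^n]\x z)=0$, by naturality of the cross product.

\begin{nota}
For a topological monoid $M$, let $\Barr(M)=\bigoplus_{n\geq0}C_*(M^{n+1})$, with $C_i(M^{n+1})$ in degree $n+i$. The differential on that summand is
\[
D=\sum_{j=0}^{n+1}(-1)^jd_{j*}+(-1)^n\del,
\]
where the sum is omitted for $n=0$. Here $d_0$ deletes $x_0$, $d_{n+1}$ deletes $x_n$, and the other $d_j$ add $x_{j-1}$ and $x_j$.
\end{nota}

Up to signs and a shift, $\Barr(M)$ is the total complex of the nerve of $M$ modulo its zeroth column. When $M$ is the realization of a simplicial group, the Eilenberg--Zilber theorem therefore gives $H_n\Barr(M)\cong\widetilde H_{n+1}(BM)$.

\begin{lem}\label{lem:Chain}
An $A_\infty$ map $f\colon M\to G$ defines a chain map
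\[
\Phi_f\colon\Barr(M)\to N_*(G),\qquad \Phi_f(z)=(f_n)_\sharp([I^n]\x z)\quad\text{for }z\in C_*(M^{n+1}).
\]
\end{lem}

\begin{proof}
In $\del[I^n]$, the face $t_j=0$ has sign $(-1)^j$ and the face $t_j=1$ has sign $(-1)^{j-1}$. By \eqref{eq:Ainf}, the face $t_j=0$ contributes $(-1)^j\Phi_f(d_{j*}z)$ to $\del\Phi_f(z)$.

On the face $t_j=1$, the map $f_n$ is a sum of two maps. The first is independent of $t_{j+1},\dots,t_n$, so it contributes only for $j=n$, giving $(-1)^{n+1}\Phi_f(d_{n+1*}z)$. The second is independent of $t_1,\dots,t_{j-1}$, so it contributes only for $j=1$, giving $\Phi_f(d_{0*}z)$. The remaining term of $\del\Phi_f(z)$ is $(-1)^n\Phi_f(\del z)$.
\end{proof}

Let $x\in H^1(B\F_p)$ be the canonical class. The classes $u_{2i}=(\beta x)^i$ and $u_{2i+1}=x(\beta x)^i$ form a basis of $H^*(B\F_p)$; for $p=2$ we have $u_i=x^i$. Let $e_i$ be the dual basis.

\begin{defn}
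Choose a universal $\infty$-distributor $\phy$ for $\EM$, and represent $a\in\steen^m$ by a map $a\colon K_0\to K_m$. Restricting $\phy_a$ to the multiples of the identity of $K_0$ gives an $A_\infty$ map $\F_p\to\EM(K_0,K_m)$. Let $\Phi_a$ be its chain map. The \Def{$n$th Kristensen operation} is
\[
\lambda_n(a)=(\Phi_a)_*(e_{n+1})\in\pi_n\EM(K_0,K_m)\cong\steen^{m-n}.
\]
\end{defn}

Note that $\lambda_0(a)=a$. The computation below shows that $\lambda_n(a)$ is independent of the choices.

\subsection{The computation}

The contraction $\theta\cont a$ of $a\in\steen$ with an element $\theta$ of the dual Steenrod algebra is defined by $\langle\theta\cont a,\eta\rangle=\langle a,\theta\eta\rangle$. Milnor's generators \cite{Milnor} satisfy
\[
bx=\langle b,1\rangle x+\sum_{k\geq0}\pm\langle b,\tau_k\rangle u_{2p^k}\qquad\text{for }b\in\steen.
\]
By the Cartan formula, every cohomology class $y$ therefore satisfies
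\begin{equation}\label{eq:Cartan}
b(x\x y)=\pm\,x\x by+\sum_{k\geq0}\pm\,u_{2p^k}\x(\tau_k\cont b)y.
\end{equation}

\begin{prop}\label{pr:Compute}
We have $\lambda_{2p^k-1}(a)=\pm\tau_k\cont a$, and $\lambda_n(a)=0$ for all other $n\geq1$.
\end{prop}

\begin{proof}
Fix $q>m+1$. Put $G=\EM(K_0,K_m)$, $L=|(K_0)_q|$ and $L'=|(K_m)_q|$. Thus $L$ is a $K(\F_p,q)$, with fundamental class $\iota$, and $L'$ is a $K(\F_p,q+m)$. The formula
\[
f_n(t;y_0,\dots,y_n)=\ev\bigl(\phy_a^{p_0,\dots,p_n}(t),(y_0,\dots,y_n)\bigr)
\]
defines an $A_\infty$ map $f\colon L\to L'$. By Lemma~\ref{lem:Chain}, it induces a linear map $H_{q+m+1}(BL)\to\pi_{q+m}L'=\F_p$, that is, a class $\omega\in H^{q+m+1}(BL)$. The space $BL$ is a $K(\F_p,q+1)$, with fundamental class $\iota'$. Since $\omega$ lies in the stable range, $\omega=b\iota'$ for some $b\in\steen^m$.

View $c\in\F_p^{n+1}$ as the map $L\to L^{n+1}$ given by $y\mapsto(c_0y,\dots,c_ny)$. These maps are compatible with the simplicial structure of the nerves, so they define
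\[
\mu\colon B\F_p\x L\to BL.
\]
On chains, $\mu$ is given up to sign by $c\otimes z\mapsto c_*z$. It is constant on the wedge, and its restriction to the loop $1\in\F_p$ is adjoint to the standard equivalence $L\to\Omega BL$. Hence $\mu^*\iota'=\pm x\x\iota$, and $\mu^*\omega=\pm b(x\x\iota)$.

We now compute $\mu^*\omega$ in a second way. Because $\ev\colon G\x L\to L'$ is linear in $G$, the chain map $v\otimes z\mapsto\ev_\sharp(v\x z)$ factors through $\epsilon\otimes1$. This gives a chain pairing
\[
\{-,-\}\colon N_*(G)\otimes C_*(L)\to N_*(L').
\]
Suppose that $\gamma\in\pi_nG\cong\steen^{m-n}$ is represented by $S^n\to G$. The adjoint map $S^n\wedge L\to L'$ classifies the $n$-fold suspension of $\pm\gamma\iota$. Since $\epsilon$ splits the Hurewicz map, we obtain $\{\gamma,z\}=\pm\langle\gamma\iota,z\rangle$ for $z\in H_{q+m-n}(L)$.

Universality of $\phy$ gives $f_n(t;c_0y,\dots,c_ny)=\ev(\phy_a^{c_0,\dots,c_n}(t),y)$. Consequently $\Phi_f(c_*z)=\{\Phi_a(c),z\}$ on chains, and
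\[
\langle\mu^*\omega,e_{n+1}\x z\rangle=\pm\{\lambda_n(a),z\}=\pm\langle\lambda_n(a)\iota,z\rangle.
\]
The two computations together yield
\[
b(x\x\iota)=\sum_{n\geq0}\pm\,u_{n+1}\x\lambda_n(a)\iota.
\]
Compare this with \eqref{eq:Cartan}, using that operations of degree at most $m$ are determined by their values on $\iota$. The coefficient of $u_1=x$ shows $b=\pm a$. The other coefficients give the assertion.
\end{proof}

\subsection{The prime 2}

Let $p=2$ and let $\phy$ be a good $2$-distributor. By Theorem~\ref{thm:Unique}, it extends to a good $\infty$-distributor. We recall the constructions of \cite[\S6]{BF17}. The path $\gamma=\phy_a^{1,1}$ is a loop at $0$, and its class is $\kappa(a)$. The square $v=\phy_a^{1,1,1}-a$ is zero on the edges $t_1=0$ and $t_2=0$, and equals $\gamma$ on the other two. Attaching the canonical nullhomotopy of $\gamma$ followed by its reverse gives a sphere, whose class is $\lambda(a)$.

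\begin{lem}\label{lem:Compare}
We have $\lambda_1=\kappa$ and $\lambda_2=\lambda$.
\end{lem}

\begin{proof}
The chains $(1,1)+(0,0)$ and $(1,1,1)+(1,0,0)+(0,0,1)$ are cycles in $\Barr(\F_2)$. The cocycles $c_0c_1$ and $c_0c_1c_2$ take the value $1$ on them, so they represent $e_2$ and $e_3$. By goodness, every term after the first gives a constant cube. Thus $\lambda_1(a)$ is represented by $\gamma_\sharp[I]$, and $\lambda_2(a)$ by $v_\sharp[I^2]$. The first of these represents $\kappa(a)$.

The square $\gamma(\min(t_1,t_2))$ has the same boundary as $v$, and it represents the canonical nullhomotopy. Hence $\lambda(a)$ is represented by $v_\sharp[I^2]-\gamma_\sharp({\min}_*[I^2])$. The map $\min$ sends both triangles of $[I^2]$ to a degenerate simplex of $I$, so the second term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kristensen}]
Combine Proposition~\ref{pr:Compute} and Lemma~\ref{lem:Compare}. Since $2$ is not of the form $2^{k+1}-1$, we have $\lambda=0$, whereas $\kappa^2(\Sq^2)=1$.
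\end{proof}

\begin{cor}\label{cor:Milnor}
Let $p=2$. For a finite sequence $R=(r_1,r_2,\dots)$ of nonnegative integers, put $\lambda^R=\lambda_1^{r_1}\lambda_3^{r_2}\lambda_7^{r_3}\cdots$.
\begin{enumerate}
\item The Milnor basis $\Sq(R)$ is dual to the functionals obtained by following $\lambda^R$ with the augmentation. The coproduct of $a\in\steen$ is $\sum_R\Sq(R)\otimes\lambda^R(a)$.
\item The operations satisfy the product rule
\[
\lambda_{2^k-1}(ba)=\sum_{i=0}^k(\lambda_{2^{k-i}-1})^{2^i}(b)\;\lambda_{2^i-1}(a).
\]
In particular, $\lambda_3(ba)=\lambda_3(b)a+\kappa^2(b)\kappa(a)+b\lambda_3(a)$.
\end{enumerate}
\end{cor}

\begin{proof}
The operation $\lambda^R$ is contraction with $\xi_1^{r_1}\xi_2^{r_2}\cdots$, which gives (1). Part (2) is dual to Milnor's formula $\sum_i\xi_{k-i}^{2^i}\otimes\xi_i$ for the coproduct of $\xi_k$.
\end{proof}

So $\kappa^2$ does appear, one dimension later, in the failure of $\lambda_3$ to be a derivation.

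\begin{rem}
At any prime, the Milnor primitive $Q_k$ satisfies $\lambda_{2p^k-1}(Q_k)=\pm1$. Hence no universal $\infty$-distributor of $\EM$ becomes degenerate in high dimensions. In each dimension $2p^k-1$, some cube is not a pointwise sum of cubes that each ignore a coordinate.
\end{rem}

\section{Sharpness of the hypotheses}\label{sec:Sharp}

\subsection{Two mapping theories}

Let $R$ be $\Z$ or $\N$. Suppose that we are given commutative topological monoids $D(n)$ for $n\geq0$, which are groups if $R=\Z$, with $D(0)=0$. Suppose also that $n\x k$ matrices $V$ over $R$ act functorially by continuous homomorphisms $V^*\colon D(n)\to D(k)$. Define a category with objects $0,1,2,\dots$ by
\[
\T_D(n,m)=\Mat_{m\x n}(R)\x D(n)^m,\qquad (U,f)(V,g)=(UV,\,V^*f+Ug).
\]
Both bracketings of $(U,f)(V,g)(W,h)$ equal $(UVW,(VW)^*f+UW^*g+UVh)$. With componentwise addition, $\T_D$ is a left linear mapping theory in which the product of $n$ and $n'$ is $n+n'$. The map \eqref{eq:r} is the product of a bijection of discrete sets with a power of the restriction $D(n+n')\to D(n)\x D(n')$.

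\begin{proof}[Proof of Theorem~\ref{thm:Sharp}\textup{(1)}]
Let $G$ be the group $\R$, with the metrizable topology induced by the injection $t\mapsto(e^{2\pi it},e^{2\pi i\sqrt2t})$ into the torus. This line meets a small flow box in countably many parallel segments, so a connected subset of $G$ inside the box lies in one segment. It follows that any map from a sphere to $G$ is continuous for the usual topology of $\R$. Thus $G$ is weakly contractible.

If $G$ were contractible, the character $t\mapsto e^{2\pi it}$ would lift to a continuous map $G\to\R$ preserving $0$. By uniqueness of path lifting, this lift would be $t\mapsto t$. That map is not continuous, since there are nonzero integers arbitrarily close to $0$ in $G$. So $G$ is not contractible.

Take $R=\Z$ and $D(n)=\Mat_{n\x n}(G)$, with $V^*f=V^{\mathsf T}fV$. Each map \eqref{eq:r} is a product projection whose fiber is a finite power of $G$. Hence $\T_D$ is weakly bilinear. For $A_0=A_1=B=1$, this fibration has the noncontractible fiber $G^2$, so it is not an equivalence. By Theorem~\ref{thm:Criterion}, $\T_D$ is not $1$-distributive.
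\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}\textup{(2)}]
Take $R=\N$. Let $D(n)$ consist of the monotone functions $f$ from the subsets of $\{1,\dots,n\}$ to $[0,1]$ such that $f(\varnothing)=0$ and
\[
f(S)\in\Bigl\{\max_{i\in S}f(\{i\}),\ 1\Bigr\}\qquad\text{for }S\neq\varnothing.
\]
This is a compact polyhedron, and a commutative monoid under pointwise maximum. Put $(V^*f)(S)=f(V(S))$, where $V(S)$ is the set of rows having a nonzero entry in some column in $S$. The assignment $S\mapsto V(S)$ preserves unions and is functorial in $V$, so this defines an action as above.

Replacing $f(S)$ by $\max(f(S),t)$ for $S\neq\varnothing$ contracts $D(n)$. Thus the maps \eqref{eq:r} are equivalences, and $\T_D$ is $\infty$-distributive. However, the fiber of $D(2)\to D(1)^2$ over $(0,0)$ consists of two points. So the corresponding map \eqref{eq:r} is neither a trivial Serre fibration nor shrinkable. Now apply Theorem~\ref{thm:Unique}(2).
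\end{proof}

\subsection{Categories without products}

The last example uses the face monoid of a cube. The projective resolution in its proof is a special case of those known for hyperplane arrangements, which go back to Brown and Diaconis; see \cite{Saliola} and \cite{MSS}.

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}\textup{(3)}]
Let $J=[-1,1]^{n+1}$ and $\Sigma=\{0,1,-1\}^{n+1}$. An element $\sigma\in\Sigma$ acts on $J$ by replacing the $i$th coordinate with $\sigma_i$ whenever $\sigma_i\neq0$. Composition of these maps makes $\Sigma$ a monoid, which we write additively. The action preserves $\del J\cong S^n$.

For a left $\Sigma$-space $Y$, the space $\Sigma\sqcup Y$ is a monoid, with $\sigma+y=\sigma\cdot y$ and $y+z=y$ for all $y\in Y$ and all $z$. All its elements are idempotent. Put
\[
M=\Sigma\sqcup\{*\},\qquad N=\Sigma\sqcup\del J.
\]
Let $f\colon M\to N$ be the identity on $\Sigma$ and send $*$ to a point $y_0\in\del J$.

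Define $\T$ on three objects $X,A,B$ by $\T(X,A)=M$, $\T(X,B)=N$ and $\T(A,B)=\{0,f\}$, where $f$ composes by evaluation. Each endomorphism space is $\{0,1\}$, and the remaining mapping spaces are zero. Setting $1+1=1$ and $f+f=f$ makes $\T$ left linear, by idempotence. Every postcomposition map other than $f\colon M\to N$ is a homomorphism, and so admits constant cubes. Hence $\T$ is $k$-distributive if and only if there are $f_0=f,f_1,\dots,f_k$ satisfying \eqref{eq:Ainf}.

\emph{Existence for $k=n$.} On inputs from $\Sigma$, take constant cubes. If the first $*$ occurs in position $j$, put
\[
f_k(t;\sigma_0,\dots,\sigma_{j-1},*,x_{j+1},\dots,x_k)=g_j(t_1,\dots,t_j;\sigma_0,\dots,\sigma_{j-1}),
\]
for maps $g_j\colon I^j\x\Sigma^j\to\del J$ to be chosen, with $g_0=y_0$. The conditions at $t_l=0$ and $t_l=1$ hold automatically for $l>j$, because $*+z=*$ and $y+z=y$. For $l\leq j$, they prescribe $g_j$ on $\del I^j$ in terms of the earlier maps, independently of $x_{j+1},\dots,x_k$. As $\del J$ is $(n-1)$-connected, we can choose $g_j$ for all $j\leq n$.

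\emph{Nonexistence for $k=n+1$.} Suppose that $f_0,\dots,f_{n+1}$ are given. On inputs from $\Sigma$ the cubes are constant, since the points of $\Sigma$ are isolated in $N$. The cubes $f_j(-;\sigma_0,\dots,\sigma_{j-1},*)$ lie in $\del J$. Let $g[\sigma_0|\cdots|\sigma_{j-1}]$ denote their normalized integral chains. The faces $t_l=1$ with $l\geq2$ are independent of $t_1$, so \eqref{eq:Ainf} gives
\begin{align*}
\del g[\sigma_0|\cdots|\sigma_{j-1}]={}&\sigma_0\cdot g[\sigma_1|\cdots|\sigma_{j-1}]+\sum_{l=1}^{j-1}(-1)^lg[\cdots|\sigma_{l-1}+\sigma_l|\cdots]\\
&+(-1)^jg[\sigma_0|\cdots|\sigma_{j-2}].
\end{align*}
Thus, in degrees at most $n+1$, $g$ defines an augmentation-preserving $\Z[\Sigma]$-linear chain map from the bar resolution of $\Z$ to $C_*(\del J;\Z)$.

The cellular chain complex $K$ of $J$ is a projective $\Z[\Sigma]$-resolution of $\Z$. By taking tensor powers, it suffices to check this for a single interval. There, if $e$ is the idempotent of the monoid ring given by either endpoint, the modules of $0$-chains and $1$-chains are isomorphic to the left ideals generated by $e$ and by $1-e$.

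Comparing $K$ with the bar resolution and applying $g$, we obtain an augmentation-preserving equivariant chain map $w\colon K\to C_*(\del J;\Z)$. Each proper face of $J$ has the form $F=\sigma\cdot J$, and $\sigma$ fixes it pointwise. Therefore $w[F]=\sigma\cdot w[F]$ is a chain in $F$. By the acyclic carrier theorem, $w$ restricts to a chain equivalence on the cellular chains of $\del J$. So $w(\del[J])$ generates $H_n(\del J;\Z)\cong\Z$. But $w(\del[J])=\del w[J]$ is a boundary, a contradiction.
\end{proof}

The addition in this last example is not commutative. We do not determine whether such examples exist for every $n$ with abelian groups as mapping spaces.

\appendix

\section{Homotopy ends}\label{sec:Ends}

The following material is standard in the simplicial setting \cite{CP}. We omit codegeneracies, so that no cofibrancy assumption is needed.

Let $\cat C$ be a small topological category and $H$ a continuous functor from $\cat C^{\mathrm{op}}\x\cat C$ to spaces. A point of the \Def{homotopy end} $\oint H$ assigns to each chain $c_0\xrightarrow{g_1}\cdots\xrightarrow{g_k}c_k$ and each $t=(t_0,\dots,t_k)\in\Delta^k$, continuously, a point $h(t;g_1,\dots,g_k)\in H(c_0,c_k)$. If $t_i=0$ and $t'$ is obtained by deleting $t_i$, this point is required to be
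\[
\begin{cases}
g_1^*\,h(t';g_2,\dots,g_k)&\text{for }i=0,\\
h(t';g_1,\dots,g_{i+1}g_i,\dots,g_k)&\text{for }0<i<k,\\
g_{k*}\,h(t';g_1,\dots,g_{k-1})&\text{for }i=k.
\end{cases}
\]
The values for $k=0$ are the \Def{components} $h_c\in H(c,c)$. We topologize $\oint H$ as a subspace of $\prod_k\Map(\Delta^k,H^k)$, where
\[
H^k=\prod_{c_0,\dots,c_k}\Map\bigl(\cat C(c_0,c_1)\x\dots\x\cat C(c_{k-1},c_k),H(c_0,c_k)\bigr).
\]
For continuous functors $F$ and $G$ from $\cat C$ to spaces, $\Coh(F,G)$ is the homotopy end of $(c,c')\mapsto\Map(Fc,Gc')$. A strict natural transformation defines a point of $\Coh(F,G)$ that is independent of $t$.

\begin{lem}\label{lem:Ends}
The map $\oint H\to\prod_cH(c,c)$ is a fibration. The functor $\oint$ preserves limits, and it takes objectwise equivalences to equivalences and objectwise fibrations to fibrations.
\end{lem}

\begin{proof}
Preservation of limits is clear from the definition. Let $T_k$ be the space of data for chains of length at most $k$. Then $T_0=H^0$, $\oint H=\lim T_k$, and
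\[
T_k=T_{k-1}\x_{\Map(\del\Delta^k,H^k)}\Map(\Delta^k,H^k).
\]
So the $T_k$ form a tower of fibrations. Each functor $H\mapsto H^k$ preserves equivalences and fibrations. The claim about equivalences follows from (T1) and (T2). For an objectwise fibration $H\to H'$, the maps $T_k\to T'_k\x_{T'_{k-1}}T_{k-1}$ are fibrations because the model structure is cartesian. Hence the map of limits is a fibration.
\end{proof}

\begin{lem}\label{lem:Yoneda}
The map $G(c)\to\Coh(\cat C(c,-),G)$ given by strict transformations is an equivalence, natural in $c$. A homotopy inverse is $h\mapsto h_c(1_c)$.
\end{lem}

\begin{proof}
One composite is the identity of $G(c)$. For $s\in I$ and $x\in\cat C(c,c_0)$, put
\[
h^s(t;g_1,\dots,g_k)(x)=h\bigl((s,(1-s)t);x,g_1,\dots,g_k\bigr)(1_c).
\]
The condition on $h^s$ at $t_i=0$ is the condition on $h$ at coordinate $i+1$, so $h^s$ is a coherent transformation. The condition at coordinate $0$ gives $h^0=h$. Applying the last face condition repeatedly shows that $h^1$ is the strict transformation determined by $h_c(1_c)$.
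\end{proof}

\end{document}
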